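\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\CE{{\cal E}}
\def\CG{{\cal G}}
\def\CL{{\cal L}}
\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\bs{\backslash}
\def\all{{\rm all}}
\def\fin{{\rm fin}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\def\Hom{\operatorname{Hom}}
\def\Ind{\operatorname{Ind}}
\def\Tw{\operatorname{Tw}}
\def\vol{\operatorname{vol}}
\def\prf{\noindent{\bf Proof: }}
\def\qed{\hfill$\square$\par\medskip}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\pagestyle{myheadings}\markright{HECKE SPECTRA IN HIGHER ORDER}

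\title{Hecke spectra of modular forms of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

MSC: {\bf 11F25}, 11F12, 11F70, 20H05

{\bf Abstract:}
The spectral decomposition of the Hecke algebra on cusp forms of higher order is determined for all even weights and all orders, with and without noncongruence subgroups.
The exact norm of every Hecke operator is computed.
The order lowering map is shown to become an isomorphism after completion, and the resulting representation of $\SL_2(\A_\fin)/\pm1$ is identified as a multiple of the regular representation.

{\small\tableofcontents}

\section*{Introduction}

A modular form of order $q$ is a function which becomes modular after $q$ applications of operators $\ga-1$.
At a fixed level, cusp forms of higher order were classified in \cite{DS} and related to iterated integrals in \cite{DSr}.
Deitmar and Diamantis \cite{DD} let Hecke operators act on a direct limit over all levels and proved the bound $\|T_{\Ga g\Ga}\|\le|\Ga g\Ga/\Ga|$.
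They asked for the spectral decomposition, whether the operators are compact, and what changes if noncongruence subgroups are admitted.
Write $\CL_{k,q}$ for the Hilbert completion of this limit in weight $k$ and order $q\ge1$.
It embeds into a tensor product of spaces of classical forms.
In \cite{Dei}, which is the closest earlier work, Deitmar showed that $\CL_{k,q}$ has no irreducible subrepresentation and that the embedding is onto for $k=2$, $q=1$.
He left the other values of $k$ and $q$ as an open question.

Here we do four things:
\begin{itemize}
\item we prove that the embedding is onto for all $k$ and $q$,
\item we give the simultaneous spectral decomposition of the Hecke operators,
\item we determine the contribution of the noncongruence subgroups, and
\item we replace the bound of \cite{DD} by the exact norm.
\end{itemize}

The first item is Theorem \ref{onto}.
As to the second, for the Hecke pair $(\SL_2(\Q),\SL_2(\Z))$ of \cite{DD} the answer depends neither on the weight nor on the order:
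$$
\CL_{k,q}\ \cong\ \infty\cdot L^2\big(\SL_2(\A_\fin)/\pm1\big)\qquad\text{for all }q\ge1,
$$
where $\infty\cdot V$ is the sum of countably many copies of $V$.
For the group $\GL_2(\Q)^+$, which gives all Hecke operators, the analogous statement holds if and only if $q\ge2$.
In order one the joint spectrum is singular to the Plancherel measure and has multiplicity at most four.
It is described by explicit infinite product measures attached to pairs of newforms (Theorems \ref{regular} and \ref{one}).
For the third item, noncongruence subgroups add precisely a countable multiple of the regular representation of the arithmetic completion (Theorem \ref{noncong}).
This rests on a compactness property of the congruence kernel.
The last item is Theorem \ref{main}.
For the double coset of ${\rm diag}(n,1)$ the norm is
$$
\sqrt n\prod_{p^m\|n}\Big(m+1-\frac{m-1}p\Big),
$$
whereas the bound of \cite{DD} is $n\prod_{p|n}(1+1/p)$.
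None of the operators is compact.

Growth conditions are taken uniformly in the real part, which forces invariance under parabolic elements, as in \cite{DS,Dei}.
Forms without this invariance are not treated.
Section \ref{eis} shows that Eisenstein series have to be excluded from the unitarity statement of \cite{DD}.

\section{Higher order forms and Hecke operators}
\subsection{Higher order forms}
Let $G=\GL_2(\Q)^+/\Q^\times$, $G_1=\PSL_2(\Q)$ and $\Ga=\PSL_2(\Z)$.
Fix an even $k\ge2$.
The group $G$ acts on functions on the upper half plane $\HH$ by
$$
(f|_kg)(z)=\det(g)^{k/2}(cz+d)^{-k}f(gz),\qquad gf=f|_kg^{-1}.
$$
Let $\Sigma\subset\Ga$ have finite index and let $I_\Sigma\subset\C[\Sigma]$ be the augmentation ideal.
By $S_{k,q}(\Sigma)$ we denote the space of holomorphic $F$ with $I_\Sigma^{q+1}F=0$ such that, for each $\ga\in\Ga$, the function $F|_k\ga$ decays exponentially as $y\to\infty$, uniformly in $x$.
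Thus $S_{k,0}(\Sigma)=S_k(\Sigma)$.
(In \cite{DS,Dei} the order is $q+1$.)
Every such $F$ is fixed by the parabolic elements of $\Sigma$.
Indeed, if one of these is conjugated by $\ga\in\Ga$ to $z\mapsto z+t$, then for large $y$ the map $m\mapsto(F|_k\ga)(z+mt)$ is a bounded polynomial on $\Z$.

Let $X_\Sigma$ be the compactification of $\Sigma\bs\HH$.
Through their periods, the harmonic $1$-forms on $X_\Sigma$ are the homomorphisms $\Sigma\to\C$ that kill parabolic elements.
They form the space $H(\Sigma)=S_2(\Sigma)\oplus\ol{S_2(\Sigma)}$.
The iterated order lowering map of \cite{DD},
$$
l(F)(\ga_1,\dots,\ga_q)=(\ga_q-1)\cdots(\ga_1-1)F,
$$
is an injection
$$
l:\ S_{k,q}(\Sigma)/S_{k,q-1}(\Sigma)\ \hookrightarrow\ H(\Sigma)^{\otimes q}\otimes S_k(\Sigma).
$$
The Petersson products, divided by $\vol(\Sigma\bs\HH)$, give an inner product on the right, hence on the left.
These products are compatible with shrinking $\Sigma$ and with the action of $G$.

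Take direct limits over the congruence subgroups $\Sigma$, i.e., those containing some $\Ga(N)$, and complete.
From $S_k(\Sigma)$, $H(\Sigma)$ and $S_{k,q}(\Sigma)/S_{k,q-1}(\Sigma)$ we obtain unitary $G$-modules $S_k$, $H$ and $\CL_{k,q}$.
Elements of the uncompleted limits are called \emph{smooth}.
Using all subgroups of finite index we obtain $S_k^\all$, $H^\all$ and $\CL_{k,q}^\all$.
Sums, tensor products and induced representations are meant in the Hilbert space sense.

\subsection{Raising the order}
For $\al,\al'\in H(\Sigma)$ put $\al\cdot\al'=\vol(\Sigma\bs\HH)^{-1}\int_{X_\Sigma}\al\wedge\al'$.
Up to a constant factor this is $\ip{\al,*\ol{\al'}}$.
So the functional $\al\mapsto\al\cdot\al'$ has norm $c\|\al'\|$ with an absolute constant $c>0$.
A tuple $(\al_1,\dots,\al_n)$ of smooth vectors is called a \emph{chain} if $\al_j\cdot\al_{j+1}=0$ for $1\le j<n$.

In \cite{DS}, forms of higher order are constructed from Poincar\'e series.
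For our purpose it is shorter to use the $\partial\bar\partial$-argument of \cite{DGMS}.

\begin{lemma}\label{raise}
Let $\Sigma$ be torsion-free, let $(\al_1,\dots,\al_q)$ be a chain in $H(\Sigma)$, and let $f\in S_k(\Sigma)$.
If $k=2$, assume also $\al_q\cdot f\,dz=0$.
Then $\al_1\otimes\dots\otimes\al_q\otimes f$ lies in the image of $l$.
\end{lemma}
\prf
If $k\ge4$, put $n=q$.
If $k=2$, put $n=q+1$ and $\al_n=f\,dz$.
By induction on $j-i$ we construct $C^\infty$ one-forms $a_{ij}$ on $X=X_\Sigma$, for $0\le i<j\le n$, such that
$$
da_{ij}=-\sum_{i<m<j}a_{im}\wedge a_{mj},
$$
where $a_{j-1,j}=\al_j$, and $a_{ij}=\partial u_{ij}$ with a function $u_{ij}$ if $j-i\ge2$.
A $2$-form on $X$ can be written as $d\partial u$ if and only if its integral vanishes.
For $j-i=2$ this is the hypothesis.
For $j-i\ge3$ each summand is either $\partial u\wedge\partial u'=0$, or $\pm\partial u\wedge\al=\pm d(u\al^{0,1})$ with $\al$ harmonic.
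So the construction is possible.
The strictly upper triangular matrix $A=(a_{ij})_{0\le i,j\le q}$ satisfies $dA+A\wedge A=0$.

Let $D$ be the divisor of cusps.
Cusp forms of weight $k$ are the holomorphic sections of $L=\Omega_X^{k/2}((\frac k2-1)D)$.
There is a column $s=(s_0,\dots,s_q)^t$ of $C^\infty$ sections of $L$ with
$$
s_q=f,\qquad\bar\partial s+A^{0,1}s=0.
$$
For $k=2$ take $s_i=a_{i,q+1}$.
For $k\ge4$ we have $\deg L>\deg\Omega_X$, so $H^1(X,L)=0$, and we can solve for $s_{q-1},\dots,s_0$ in turn.

As $A$ is flat, there is a unipotent upper triangular matrix function $\Phi$ on the universal covering of $X$ with $d\Phi=\Phi A$.
Pull it back along a lift of the map $\HH\to X$.
Then $\Phi$ is bounded near each cusp, and $\Phi(\ga z)=M(\ga)\Phi(z)$ for $\ga\in\Sigma$, where $M$ is a unipotent upper triangular representation with $M(\ga)_{j-1,j}=\al_j(\ga)$.
The column $F=\Phi s$ is holomorphic, decays at the cusps, and satisfies $F|_k\ga=M(\ga)F$.
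For its top entry we get
$$
F_0|_k(\ga_1-1)\cdots(\ga_q-1)=\al_1(\ga_1)\cdots\al_q(\ga_q)f.
$$
Hence $F_0\in S_{k,q}(\Sigma)$, and $l(F_0)$ is $(-1)^q$ times the given tensor.
\qed

The next lemma extends the Hilbert-Schmidt argument of \cite{Dei}.

\begin{lemma}\label{dense}
Let $H'$ be $H$ or its subspace $S_2$.
The tensors $\al_1\otimes\dots\otimes\al_n$ of chains ending in $H'$ span a dense subspace of $H^{\otimes(n-1)}\otimes H'$.
The same holds for $H^\all$ and $S_2^\all$.
\end{lemma}
\prf
The case $n=1$ is clear.
Let $n\ge2$ and let $\lambda$ be a continuous functional which kills these tensors.
Fix a chain $(\al_3,\dots,\al_n)$ ending in $H'$, empty if $n=2$.
The $\al_2$ for which $(\al_2,\dots,\al_n)$ is a chain ending in $H'$ form a vector space $V$.
It has infinite dimension, as the genus of $X_\Sigma$ is unbounded.
For $\al_2\in V\smallsetminus\{0\}$ the assumption gives a scalar $b(\al_2)$ with
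$$
\lambda(\al_1\otimes\al_2\otimes\dots\otimes\al_n)=b(\al_2)\ \al_1\cdot\al_2\qquad\text{for all }\al_1.
$$
The left side is linear in $\al_2$ and the pairing is nondegenerate, so $b$ is constant.
Let $\al_2$ run through an orthonormal sequence in $V$.
The resulting functionals of $\al_1$ all have norm $c|b|$, and by Bessel's inequality these norms are square summable.
So $b=0$.
Thus $\lambda(\al_1\otimes\cdot\,)$ kills all chains of length $n-1$ ending in $H'$, and it vanishes by induction.
\qed

\begin{theorem}\label{onto}
For all even $k\ge2$ and all $q\ge1$ the order lowering map gives unitary isomorphisms of $G$-modules
$$
\CL_{k,q}\cong H^{\otimes q}\otimes S_k,\qquad\CL^\all_{k,q}\cong(H^\all)^{\otimes q}\otimes S^\all_k.
$$
\end{theorem}
\prf
The map is isometric by definition.
Any finitely many smooth vectors belong to a common torsion-free $\Sigma$.
So the image is dense by Lemma \ref{raise} and Lemma \ref{dense}, applied with $n=q$, $H'=H$ if $k\ge4$, and with $n=q+1$, $H'=S_2$ if $k=2$.
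\qed

This answers the Question in Section 1.4 of \cite{Dei}.
The proof works for any directed family of subgroups $\Sigma$ which contains torsion-free groups of arbitrarily large genus.

\subsection{Hecke operators}
Each $g\in G$ lies in $\Ga g_n\Ga$, where $g_n={\rm diag}(n,1)$, for a unique $n=n(g)\ge1$.
One has $g\in G_1$ if and only if $n(g)$ is a square.
Put $d(n)=|\Ga g_n\Ga/\Ga|=n\prod_{p|n}(1+1/p)$.
For a vector $v$ fixed by $\Sigma$, the operator $T_n=T_{\Ga g_n\Ga}$ of \cite{DD} is
$$
T_nv=\frac1{[\Ga:\Sigma]}\sum_{g\in\Ga g_n\Ga/\Sigma}gv.
$$
This is the orthogonal projection onto the $\Ga$-invariants, followed by the usual double coset operator.
So $T_n$ is self-adjoint, and it suffices to study it on the $\Ga$-invariants.

We recall the standard spherical theory of $\PGL_2(\Q_p)$, compare \cite{Se97}.
On invariants, $T_{nn'}=T_nT_{n'}$ for coprime $n,n'$, and $T_{p^m}=d(p^m)\ph_{p,m}(T_p/\sqrt p)$.
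Here $\ph_{p,m}$ is a real polynomial of degree $m$ and parity $(-1)^m$.
These polynomials are orthogonal, with $\int\ph_{p,m}^2\,d\mu_p=1/d(p^m)$, for the Plancherel measure
$$
d\mu_p(x)=\frac{p+1}{2\pi}\,\frac{\sqrt{4-x^2}}{p+2+p^{-1}-x^2}\,dx\qquad\text{on }[-2,2].
$$
For $x\in[-2,2]$ the numbers $\ph_{p,m}(x)$ are the values of the spherical function of an irreducible tempered representation $\tau_x$, and
$$
|\ph_{p,m}(x)|\le\ph_{p,m}(2)=\Xi(p^m),\qquad\Xi(n)=\frac1{\sqrt n}\prod_{p^m\|n}\Big(1+m\frac{p-1}{p+1}\Big).
$$
For a probability measure $\nu$ on $\prod_p[-2,2]$ we make $L^2(\nu)$ a Hecke module by letting $T_p$ act as multiplication by $\sqrt p\,x_p$.
We put $\mu=\prod_p\mu_p$.

\section{Congruence subgroups}
\subsection{Cusp forms}
Let $\CG=\GL_2(\A_\fin)$ and $\CG'=\{g\in\CG:\det g\in\Q_{>0}\}$.
By strong approximation, the congruence completions of $G$ and $G_1$ are
$$
\bar G=\CG'/\Q^\times,\qquad\bar G_1=\SL_2(\A_\fin)/\pm1.
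$$
They act on $S_k$, $H$ and $\CL_{k,q}$, and $n(g)$ extends continuously to $\bar G$.
The characters of the compact group $\CG/\CG'\cong\hat\Z^\times$ are the Dirichlet characters.

The module $\Ind_{\CG'}^\CG S_k$ is the completed space of adelic holomorphic cusp forms of weight $k$.
Hence, by \cite{JL},
\begin{equation}\label{adelic}
\Ind_{\CG'}^\CG S_k=\bigoplus_f\pi_f,
\end{equation}
where $f$ runs through the newforms of weight $k$ of all levels and characters, and the $\pi_f=\bigotimes_p\pi_{f,p}$ are irreducible and pairwise inequivalent.
Write $\omega_f$ for the central character and $\sqrt p\,\lambda_f(p)$ for the eigenvalue of $T_p$ at an unramified prime.
Let $\Tw(f)$ be the group of Dirichlet characters $\chi$ with $\pi_f\otimes\chi\cong\pi_f$.
It is trivial unless $f$ has complex multiplication (CM), in which case it is generated by one odd quadratic character \cite{Rib}.

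\begin{lemma}\label{restrict}
Let $f$ run through representatives of the twist classes of newforms, of weight $k$ in (a) and of weight $2$ in (b).
As $\CG'$-modules,
\begin{enumerate}[\rm (a)]
\item $S_k\cong\bigoplus_f\sigma_f$, where $\sigma_f\subset\pi_f$ is irreducible, and $\sigma_f=\pi_f$ if $f$ has no CM,
\item $H\cong\bigoplus_f\frac2{|\Tw(f)|}\cdot\pi_f$.
\end{enumerate}
\end{lemma}
\prf
Both $S_k$ and $\pi_f$ are admissible for $\CG'$; for the latter note that $\SL_2(\Z_p)$ fixes only one line in $\pi_{f,p}$ for almost all $p$.
So they are sums of irreducibles.
Frobenius reciprocity for smooth vectors gives
$$
\dim\Hom_{\CG'}(\pi_f,\pi_{f'})=\#\{\chi:\pi_f\cong\pi_{f'}\otimes\chi\},\qquad\dim\Hom_{\CG'}(\pi_f,S_k)=1,
$$
and shows that every constituent of $S_k$ occurs in some $\pi_f$.
This proves (a), and shows that in the CM case $\pi_f$ has two inequivalent constituents.

The reflection $z\mapsto-\bar z$ identifies $\ol{S_2}$ with the conjugate of $S_2$ by $\eps={\rm diag}(-1,1)$.
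So $H\cong\bigoplus_f(\sigma_f\oplus\pi_f(\eps)\sigma_f)$.
If $f$ has CM by $\chi$, the two constituents of $\pi_f$ are the eigenspaces of an intertwiner $\pi_f\to\pi_f\otimes\chi$ of square one.
As $\chi$ is odd, $\pi_f(\eps)$ anticommutes with it and so interchanges them.
This proves (b).
\qed

All $\pi_{f,p}$ are tempered \cite{Del,Car}.
By \cite{CHH}, the smooth matrix coefficients of a tempered representation are bounded by a multiple of $\Xi$, and the multiple is $1$ for spherical unit vectors.
With the lemma we get
\begin{equation}\label{decay}
|\ip{gv,w}|\ \ll_{v,w}\ \Xi(n(g))\qquad\text{for smooth }v,w\text{ in }S_k\text{ or }H.
\end{equation}

\subsection{Local tensor products}
Let $G_p=\GL_2(\Q_p)$ and $K_p=\GL_2(\Z_p)$.
Let $Z$ be the center, $B$ the upper triangular subgroup and $N$ its unipotent radical.
Fix a character $\psi\ne1$ of $N$, and for a unitary character $\omega$ of $Z$ put $W(\omega)=\Ind_{ZN}^{G_p}(\omega\psi)$.
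In this subsection $\pi_1,\pi_2,\pi_3$ are irreducible tempered representations of $G_p$ with central characters $\omega_1,\omega_2,\omega_3$.
The first lemma follows the method of Martin \cite{Mar}.

\begin{lemma}\label{mackey}
One has $\Ind_Z^{G_p}\omega\cong\infty\cdot W(\omega)$.
If $\pi_1$ is in the principal series, then
$$
\pi_1\otimes\pi_2\cong W(\omega_1\omega_2),\qquad\pi_1\otimes\pi_2\otimes\pi_3\cong\Ind_Z^{G_p}(\omega_1\omega_2\omega_3).
$$
\end{lemma}
\prf
The regular representation of $N$ is the direct integral of its nontrivial characters, and these are conjugate under $B$.
Induction in stages gives the first claim.
The unitary Kirillov model \cite{JL} says that $\pi_j|_B\cong\Ind_{ZN}^B(\omega_j\psi)$.
For $\pi_1=\Ind_B^{G_p}\chi$ we get $\pi_1\otimes\pi_2=\Ind_B^{G_p}(\chi\otimes\pi_2|_B)=W(\omega_1\omega_2)$.
The same model shows that $\pi_3|_N$ is the regular representation.
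So $\omega_1\omega_2\psi\otimes\pi_3|_{ZN}\cong\Ind_Z^{ZN}(\omega_1\omega_2\omega_3)$, and inducing gives the last claim.
\qed

\begin{lemma}\label{local}
Let $r\in\{2,3\}$ and assume that $Z$ acts trivially on $\Pi=\pi_1\otimes\dots\otimes\pi_r$.
Let $v\in\Pi^{K_p}$ be a unit vector which is a finite sum of tensors of smooth vectors.
\begin{enumerate}[\rm (a)]
\item The spectral measure of $t=T_p/\sqrt p$ at $v$ is $\beta_v\mu_p$, with $\beta_v>0$ almost everywhere.
\item Let $v$ be a tensor of spherical unit vectors with $T_p$-eigenvalues $\sqrt p\,\lambda_j$.
Then, with absolute implied constants,
$$
\beta_v(x)=\begin{cases}1+\lambda_1\lambda_2\,x/\sqrt p+O(1/p)&\text{if }r=2,\\ 1+O(1/p)&\text{if }r=3.\end{cases}
$$
\item If $r=2$, then such vectors $v$ exist, and each is cyclic for $t$ on $\Pi^{K_p}$.
\end{enumerate}
\end{lemma}
\prf
For two such vectors $v,w$ put
$$
\beta_{v,w}(x)=\sum_{m\ge0}d(p^m)\ip{g_{p^m}v,w}\ph_{p,m}(x),\qquad\beta_v=\beta_{v,v}.
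$$
By \cite{CHH} the $m$-th term is $O((m+1)^{r+1}p^{-m(r-1)/2})$ on $[-2,2]$.
Since $\ip{\ph_{p,m}(t)v,w}=\ip{g_{p^m}v,w}$, orthogonality shows that $\beta_{v,w}\mu_p$ is the spectral measure of the pair $v,w$.
The $m$-th term is a polynomial of degree at most $m$, so by Bernstein's inequality the series converges uniformly in a complex neighborhood of $[-2,2]$.
Thus $\beta_v$ is analytic and not zero, which gives (a).

In (b) the above bound has an absolute constant.
The term $m=0$ is $1$, and for $r=2$ the term $m=1$ is $p^{3/2}(p+1)^{-2}\lambda_1\lambda_2x$.
This gives (b).

Two infinite-dimensional irreducible representations of $G_p$ with the same central character share all but finitely many $K_p$-types \cite{Cas}.
Applied to $\pi_1$ and the dual of $\pi_2$, this gives the existence in (c).
Let $u_0\in\tau_x$ be a spherical unit vector.
For fixed $w$, the absolutely convergent integral
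$$
(v',u)\ \mapsto\ \int_{G_p/Z}\ip{gv',w}\ip{gu,u_0}\,dg
$$
is an invariant trilinear form on the smooth vectors of $\pi_1,\pi_2,\tau_x$.
Its value at $(v,u_0)$ is $\beta_{v,w}(x)$.
The space of invariant trilinear forms has dimension at most one \cite{DP}, so $|\beta_{w,v}|^2=\beta_v\beta_w$.
The projection of $w$ to the cyclic subspace of $v$ therefore has squared norm $\int|\beta_{w,v}|^2\beta_v^{-1}d\mu_p=\|w\|^2$.
As the vectors $w$ span a dense subspace of $\Pi^{K_p}$, we get (c).
\qed

\subsection{The regular representation}
We use three facts on separable unitary representations of a second countable unimodular group $J$, see \cite{Dix}.
\begin{enumerate}[\rm (R1)]
\item If the vectors $v\in V$ with $\ip{gv,v}\in L^2(J)$ span a dense subspace, then $V$ embeds into $\infty\cdot L^2(J)$.
Indeed, by Godement's theorem \cite[13.8.6]{Dix} each such $v$ generates a subrepresentation of $L^2(J)$.
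\item $L^2(J)\otimes V\cong(\dim V)\cdot L^2(J)$.
\item Two representations which embed into each other are isomorphic.
\end{enumerate}

\begin{theorem}\label{regular}
Let $k\ge2$ be even.
\begin{enumerate}[\rm (a)]
\item For $q\ge1$ one has $\CL_{k,q}\cong\infty\cdot L^2(\bar G_1)$ as $\bar G_1$-modules.
\item For $q\ge2$ one has $\CL_{k,q}\cong\infty\cdot L^2(\bar G)$ as $\bar G$-modules.
\end{enumerate}
\end{theorem}
\prf
We use Theorem \ref{onto}.
For a tensor $v$ of smooth vectors, (\ref{decay}) gives
$$
\int|\ip{gv,v}|^2dg\ \ll\ \sum_nd(n)\,\Xi(n)^{2q+2}\ \ll\ \sum_nn^{-q+1/4},
$$
where $n$ runs through the squares in (a) and through all positive integers in (b).
Both sums converge, so (R1) applies.
By (R2) and (R3) it remains to embed the right hand side into $\CL_{k,1}$ in (a) and into $\CL_{k,2}$ in (b).

We treat both cases together.
Put $r=2$, $J_p=\SL_2(\Q_p)$ in (a), and $r=3$, $J_p=G_p$ in (b).
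Let $J$ be the restricted product of the $J_p$ modulo its rational scalars.
In (a) this is $\bar G_1$.
In (b) it contains $\bar G$ as a closed subgroup, on which $L^2(J)$ is a multiple of the regular representation.
So it suffices to embed $\infty\cdot L^2(J)$.

The center of $J$ is compact, and each of its characters comes from an even Dirichlet character $\omega$.
The corresponding part of $L^2(J)$ is the restricted tensor product of the spaces $R_p=\Ind_{Z\cap J_p}^{J_p}\omega_p$.
It is formed with respect to the spherical unit vectors $e_p$ supported on $ZK_p\cap J_p$, which exist if $\omega_p$ is unramified.
Let $R_p^0$ be the subrepresentation generated by $e_p$.
For a finite set $P$ of primes outside which $\omega$ is unramified, put
$$
Q(\omega,P)=\bigotimes_{p\in P}W(\omega_p)\otimes\bigotimes_{p\notin P}R_p^0.
$$
By Lemma \ref{mackey}, the space $\bigotimes_{p\in P}R_p\otimes\bigotimes_{p\notin P}R_p^0$ embeds into $\infty\cdot Q(\omega,P)$.
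These spaces increase with $P$ and have dense union in $\bigotimes_pR_p$.
Hence $\infty\cdot L^2(J)$ embeds into a countable sum of modules $Q(\omega,P)$, with repetitions.

Let $f_0$ be a newform in $S_2(\Ga_1(13))$.
Its character has conductor $13$, so all $\pi_{f_0,p}$ are in the principal series.
For a newform $h$ of weight $k$ put $\Pi(h)=\pi_{f_0}^{\otimes(r-1)}\otimes\pi_h$.
By Lemma \ref{restrict}, $\CL_{k,r-1}$ contains the sum of the $\Pi(h)$ over any family of newforms without CM in distinct twist classes.
Each even character $\chi$, of conductor $M$ say, occurs for infinitely many such classes.
Indeed, for large primes $\ell$ one has $\dim S_k(M\ell,\chi)>2\dim S_k(M,\chi)$.
So there is a newform of level $M\ell$ and character $\chi$.
It is special at $\ell$, hence has no CM, and distinct $\ell$ give distinct twist classes.
We can thus give each summand $Q(\omega,P)$ its own $h$, and it remains to prove:
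\begin{center}
\emph{if $\Pi=\Pi(h)$ has central character $\omega$, then it contains $Q(\omega,P)$.}
\end{center}

For $p\in P$ we have $W(\omega_p)\subset\Pi_p$ by Lemma \ref{mackey}.
Let $p\notin P$.
After twisting $\Pi_p$ and $R_p$ by an unramified character we can assume $\omega_p=1$.
Choose $v_p\in\Pi_p$ as in Lemma \ref{local}; for $r=3$ it exists because $\Pi_p\cong L^2(G_p/Z)$.
For almost all $p$ take the tensor of spherical vectors used to form $\Pi$.
Let $\delta_p=\beta_{v_p}$ in (b), let $\delta_p$ be the even part of $\beta_{v_p}$ in (a), and put
$$
u_p=\delta_p(t)^{-1/2}v_p.
$$
This is a $K_p$-fixed unit vector with spectral measure $(\beta_{v_p}/\delta_p)\mu_p$.
In (b) this measure is $\mu_p$.
In (a) its even part is $\mu_p$, and only the even polynomials $\ph_{p,2m}$ occur for $\SL_2(\Q_p)$.
So in both cases $\ip{gu_p,u_p}=\ip{ge_p,e_p}$ for $g\in J_p$.
Lemma \ref{local} (b) gives $\delta_p=1+O(1/p)$ for almost all $p$, whence
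$$
1-\ip{u_p,v_p}=1-\int\sqrt{\delta_p}\,d\mu_p=\frac12\int\big(\sqrt{\delta_p}-1\big)^2d\mu_p=O(p^{-2}).
$$
This is summable, so $\bigotimes_{p\notin P}u_p$ converges in $\bigotimes_{p\notin P}\Pi_p$.
The limit has the same matrix coefficient as $\bigotimes_{p\notin P}e_p$, so it generates a copy of $\bigotimes_{p\notin P}R_p^0$.
\qed

\subsection{Order one}
Consider pairs $(f,h)$ of newforms of weights $2$ and $k$ with $\omega_f\omega_h=1$.
Let ${\cal P}_k$ be the set of these pairs modulo the twists $(f,h)\mapsto(f\otimes\chi,h\otimes\bar\chi)$.
Put $a_p=\lambda_f(p)\lambda_h(p)$ if $p>64$ divides neither level, and $a_p=0$ otherwise.
Then $a_p\in[-4,4]$, so
$$
\mu_{f,h}=\prod_p\Big(1+\frac{a_p}{\sqrt p}\,x_p\Big)\mu_p
$$
is a probability measure without atoms.
Its measure class depends only on the class of $(f,h)$ in ${\cal P}_k$.
Put $m(f,h)=1$ if $f$ and $h$ have CM by the same field, and $m(f,h)=2$ otherwise.

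\begin{theorem}\label{one}
As Hecke modules,
$$
\CL_{k,1}^\Ga\ \cong\ \bigoplus_{(f,h)\in{\cal P}_k}m(f,h)\cdot L^2(\mu_{f,h}).
$$
Every $\mu_{f,h}$ is singular to $\mu$.
Distinct elements of ${\cal P}_k$ give mutually singular measures, except that $\mu_{f,h}=\mu_{h,f}$ for $k=2$.
\end{theorem}
\prf
Let $K=\GL_2(\hat\Z)$.
We have $\CG=\CG'K$ and $\CG'\cap K=\SL_2(\hat\Z)$.
So for a unitary $\bar G$-module $V$, evaluation at $1$ is an isomorphism of Hecke modules $(\Ind_{\CG'}^\CG V)^K\cong V^\Ga$.
Theorem \ref{onto}, Lemma \ref{restrict} (b) and (\ref{adelic}) give
$$
\CL_{k,1}^\Ga\cong\bigoplus_f\bigoplus_h\frac2{|\Tw(f)|}\cdot(\pi_f\otimes\pi_h)^K,
$$
where $f$ runs through representatives of the twist classes in weight $2$, and $h$ through all newforms of weight $k$.
Only terms with $\omega_f\omega_h=1$ contribute.
An element of ${\cal P}_k$ is represented by $|\Tw(f)|/|\Tw(f)\cap\Tw(h)|$ terms, so its total multiplicity is $m(f,h)$.
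By Lemma \ref{local} (a) and (c),
$$
(\pi_f\otimes\pi_h)^K=\bigotimes_p(\pi_{f,p}\otimes\pi_{h,p})^{K_p}\cong L^2\Big(\prod_p\beta_{v_p}\mu_p\Big),
$$
where almost all $v_p$ are tensors of spherical vectors.

Let $\delta_p,\delta_p'$ be probability densities for $\mu_p$ which are positive almost everywhere.
Kakutani's theorem \cite{Kak} says that $\prod\delta_p\mu_p$ and $\prod\delta_p'\mu_p$ are equivalent if $\sum_p\int(\sqrt{\delta_p}-\sqrt{\delta'_p})^2d\mu_p<\infty$, and mutually singular otherwise.
By Lemma \ref{local} (b), $\prod\beta_{v_p}\mu_p$ is therefore equivalent to $\mu_{f,h}$.
This proves the decomposition.
Moreover, since $\int x^2d\mu_p=1+1/p$, the measures $\mu_{f,h}$ and $\mu_{f',h'}$ are mutually singular unless
\begin{equation}\label{kaku}
\sum_p(a_p-a_p')^2/p<\infty.
\end{equation}
The same criterion with $a_p'=0$ compares $\mu_{f,h}$ with $\mu$.

By \cite{Ram}, almost all $a_p$ are the Hecke eigenvalues of an isobaric automorphic representation $\boxplus_\tau m_\tau\tau$ of $\GL_4$, with $\tau$ cuspidal.
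Its Satake parameters are the products of those of $f$ and $h$, so they have absolute value one.
For unitary cuspidal $\tau,\tau'$, the partial $L$-function $L(s,\tau\times\bar\tau')$ has a simple pole at $s=1$ if $\tau\cong\tau'$, and a finite nonzero limit otherwise \cite{JS}.
Taking logarithms we get
$$
\sum_p\frac{(a_p-a_p')^2}{p^s}=\sum_\tau(m_\tau-m_\tau')^2\,\log\frac1{s-1}+O(1)\qquad\text{as }s\searrow1,
$$
and likewise with $a_p'=0$, $m_\tau'=0$.
So $\mu_{f,h}$ is singular to $\mu$, and (\ref{kaku}) forces $a_p=a_p'$ for almost all $p$.

In the latter case, consider the Galois representations $\rho_f,\rho_h,\dots$ on $V=\bar\Q_\ell^2$ attached to the newforms \cite{Del}.
By Chebotarev's theorem, the semisimple representations $\rho_f\otimes\rho_h$ and $\rho_{f'}\otimes\rho_{h'}$ are intertwined by an automorphism $A$ of $V\otimes V$.
Both multiply the symmetric form $\det\otimes\det$ by the $k$-th power of the cyclotomic character.
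Hence $A^*A$ commutes with $\rho_f\otimes\rho_h$.
Dividing $A$ by a square root of $A^*A$ which is a polynomial in $A^*A$, we can assume that $A$ is an isometry.
Every isometry of $V\otimes V$ has the form $A_1\otimes A_2$, possibly composed with the flip.
So $(\rho_{f'},\rho_{h'})$ is isomorphic to $(\rho_f\otimes\chi,\rho_h\otimes\chi^{-1})$ or to $(\rho_h\otimes\chi,\rho_f\otimes\chi^{-1})$ for some character $\chi$.
In the second case the Hodge-Tate weights of the adjoint representations give $k=2$.
In both cases the determinants show that $\chi$ has finite order, so it is a Dirichlet character.
\qed

\section{Noncongruence subgroups}
\subsection{The congruence kernel}
Let $\hat G$ be the completion of $G$ with respect to all finite index subgroups of $\Ga$, and let $\hat G_1$ be the closure of $G_1$ in it.
The kernel $C$ of $\hat G\to\bar G$ is the congruence kernel, a nontrivial profinite group.
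The group $\hat G$ is unimodular and acts on $S_k^\all$ and $H^\all$.
The spaces of $C$-invariants are $S_k$ and $H$.

The corresponding completion $E$ of $\SL_2(\Q)$ is an extension of $\SL_2(\A_\fin)$ by the same group $C$.
Let $E_p\subset E$ be the inverse image of $\SL_2(\Q_p)$.
We need two known results.
First, every finite index subgroup of $\Lambda=\SL_2(\Z[1/p])$ is a congruence subgroup \cite{Se70}.
So the profinite completion of $\Lambda$ is $K^p=\prod_{\ell\ne p}\SL_2(\Z_\ell)$.
Second, the closure of $[E,C]$ is $C$.
This is Moore's theorem \cite{Moo} that the metaplectic kernel of $\SL_2$ over $\Q$, relative to the real place, is trivial; see \cite[3.4, 3.6, 4.1]{PR}.

\begin{lemma}\label{kernel}
\begin{enumerate}[\rm (a)]
\item Every continuous homomorphism from $E_p$ to a profinite group is trivial.
\item The closure of $[E_p,C]$ is $C$.
\end{enumerate}
\end{lemma}
\prf
(a) On the rational upper unipotent matrices the arithmetic and the congruence topology agree.
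So their closure in $E$ is isomorphic to $\A_\fin$.
Let $M\subset E_p$ be the smallest closed normal subgroup of $E$ containing its factor $\Q_p$.
Then $M$ maps onto $\SL_2(\Q_p)$.
Let $E'$ be the inverse image of $\SL_2(\Q_p)\times K^p$.
It is open, so $\Lambda$ is dense in it, and $E'/M$ is profinite.
Hence $\Lambda\to E'/M$ extends to a continuous surjection $K^p\to E'/M$.
Its composition with $E'/M\to E'/E_p=K^p$ is the identity.
So the latter map is injective, and $M=E_p$.
Thus $E_p$ is topologically generated by divisible subgroups, and these have trivial image in any profinite group.

(b) Let $C'$ be this closure.
It is normal in $E$.
If the image of $e\in E$ has trivial component at $p$, then $m\mapsto[e,m]$ is a continuous homomorphism $E_p\to C/C'$.
It is trivial by (a), so $[e,C]\subset C'$.
These elements $e$ together with $E_p$ generate $E$.
So $[E,C]\subset C'$, and $C'=C$ by Moore's theorem.
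\qed

\begin{proposition}\label{compact}
Let $\rho\ne1$ be an irreducible continuous representation of $C$.
The stabilizer $U_\rho\subset\hat G$ of its isomorphism class is compact and open.
\end{proposition}
\prf
There is a compact open subgroup $U'\subset\hat G$, normalized by $C$, with $U'\cap C\subset\ker\rho$.
Then $[U',C]\subset\ker\rho$, so $U_\rho$ contains $U'C$ and is open.
Let $\bar U=U_\rho/C$ and $\bar U_p=\bar U\cap\SL_2(\Q_p)$.
If $\bar U_p=\SL_2(\Q_p)$, then $E_p$ acts continuously on the finite group $C/\ker\rho$.
By part (a) of the lemma it acts trivially, and by (b) we get $\rho=1$.
So $\bar U_p$ is a proper open subgroup of $\SL_2(\Q_p)$.
By a theorem of Tits \cite{GP}, every such subgroup is compact.

The vertices of the tree of $\PGL_2(\Q_p)$ which are fixed by $\bar U_p$ therefore form a nonempty finite set.
This set is stable under $\bar U$, since $\bar U_p$ is normal in $\bar U$.
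For almost all $p$ it consists of the base vertex alone, since $\bar U_p\supset\SL_2(\Z_p)$.
The exponent of $p$ in $n(g)$ is the distance by which $g$ moves the base vertex.
So $n(g)$ is bounded on $\bar U$, and $\bar U$ is compact.
\qed

{\bf Remark.}
If $v$ and $w$ are $C$-isotypic of types $\rho\ne1$ and $\rho'$, then $\ip{gv,w}$ vanishes outside one coset of $U_\rho$.
Every smooth vector is a finite sum of isotypic ones.
So if a cusp form $f$ is orthogonal to all congruence cusp forms and $h$ is any cusp form, then $\ip{f|_kg,h}=0$ outside finitely many double cosets $\Ga g\Ga$.
In particular, (\ref{decay}) holds for $S_k^\all$ and $H^\all$.
For primes not dividing the level, the vanishing of Hecke operators on such $f$ is Atkin's conjecture, proved by Serre and Thompson \cite{Tho} in a special case and by Berger \cite{Ber} in general.
The idea of using $\SL_2(\Z[1/p])$ comes from there.

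\subsection{The arithmetic completion}

\begin{lemma}\label{cw}
Let $U\subset\hat G$ be a compact open subgroup such that the Fuchsian group $\Delta=U\cap G$ has genus $g\ge2$.
Then every irreducible representation $\theta$ of $U$ occurs in $S_k^\all$, and in $(H^\all)^{\otimes q}$ for each $q\ge1$.
\end{lemma}
\prf
The group $\Delta$ is dense in $U$ and commensurable with $\Ga$.
Choose a normal subgroup $\Sigma\subset\Ga\cap\ker\theta$ of finite index in $\Delta$.
By the Chevalley-Weil formula \cite{CW}, $\theta$ occurs at least $(g-1)\dim\theta$ times in the space $S_2(\Sigma)$ of holomorphic differentials on $X_\Sigma$.
Now take $0\ne f\in S_2(\Delta)$, and multiply by $f^{k/2-1}$ or tensor with $f^{\otimes(q-1)}$.
\qed

\begin{theorem}\label{noncong}
For all even $k\ge2$ and all $q\ge1$ one has, as $\hat G$-modules,
$$
\CL_{k,q}^\all\ \cong\ \CL_{k,q}\ \oplus\ \infty\cdot L^2(\hat G).
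$$
Consequently $\CL^\all_{k,q}\cong\infty\cdot L^2(\hat G_1)$ as $\hat G_1$-modules for $q\ge1$, and $\CL^\all_{k,q}\cong\infty\cdot L^2(\hat G)$ for $q\ge2$.
\end{theorem}
\prf
Let $V$ be the orthogonal complement of $\CL_{k,q}$.
By Theorem \ref{onto} it is topologically spanned by tensors of $C$-isotypic vectors, at least one of which has a type $\rho\ne1$.
Their matrix coefficients have compact support, so $V$ embeds into $\infty\cdot L^2(\hat G)$ by (R1).

For the converse fix $\rho\ne1$, and put $U=U_\rho$ and $Y=(H^\all)^{\otimes q}$.
Let $S[\rho]$ be the $\rho$-isotype of $S_k^\all$.
Its translates under $\hat G/U$ are pairwise orthogonal, so $V$ contains
$$
Y\otimes\Ind_U^{\hat G}S[\rho]=\Ind_U^{\hat G}(Y\otimes S[\rho]).
$$
By (R3) it suffices to show that each irreducible representation $\theta$ of the compact group $U$ occurs infinitely often in $Y\otimes S[\rho]$.

Choose an irreducible representation $\sigma$ of $U$ whose restriction to $C$ contains $\rho$, and hence is a multiple of $\rho$.
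Let $\ell$ be a large prime.
As $n(g)$ is bounded on $U$, reduction gives a homomorphism $U\to\PGL_2(\F_\ell)$ which is trivial on $C$.
The image of $\ker\sigma$ contains $\PSL_2(\F_\ell)$, because $\ker\sigma$ contains nontrivial upper and lower unipotent elements of $\Ga$.
Let $U_\ell$ be the inverse image of the Borel subgroup; it has index $\ell+1$.
Choose a character $\chi$ of $\F_\ell^\times$ with $\chi^4\ne1$, and view it as a character of $U_\ell$ through the quotient of the diagonal entries.
Then $\Ind_{U_\ell}^U\chi$ is irreducible on $\ker\sigma$.
So
$$
\sigma_\ell=\sigma\otimes\Ind_{U_\ell}^U\chi=\Ind_{U_\ell}^U(\sigma\otimes\chi)
$$
is irreducible, of dimension $(\ell+1)\dim\sigma$.

The genus of $U_\ell\cap G$ tends to infinity with $\ell$.
Indeed, for large $\ell$ each cusp stabilizer of $U\cap G$ has two orbits on $\mathbb P^1(\F_\ell)$, and each elliptic element has at most two fixed points there.
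So $U_\ell\cap G$ has a bounded number of cusps and elliptic points, while its covolume tends to infinity.
Thus Lemma \ref{cw} applies to $U_\ell$ for large $\ell$.
By Frobenius reciprocity, $\sigma_\ell$ occurs in $S_k^\all$, hence in $S[\rho]$, and
$$
\Hom_U(\theta,Y\otimes\sigma_\ell)=\Hom_{U_\ell}\big(\theta\otimes(\sigma\otimes\chi)^*,Y\big)\ne0.
$$
The $\sigma_\ell$ are pairwise inequivalent, so $\theta$ occurs infinitely often.

The last assertions follow from Theorem \ref{regular}, the inclusions $L^2(\bar G)\subset L^2(\hat G)$ and $L^2(\bar G_1)\subset L^2(\hat G_1)$, and (R3).
\qed

\section{Spectra and norms}
\subsection{Higher order cusp forms}

\begin{theorem}\label{main}
Let $k\ge2$ be even, let $q\ge1$, and let $\CL$ be $\CL_{k,q}$ or $\CL_{k,q}^\all$.
The Hecke operators vanish on the orthogonal complement of $\CL^\Ga$.
\begin{enumerate}[\rm (a)]
\item For the Hecke algebra of $(G_1,\Ga)$ one has $\CL^\Ga\cong\infty\cdot L^2(\mu)$.
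For the Hecke algebra of $(G,\Ga)$ this holds if and only if $q\ge2$.
For $q=1$ the module $\CL_{k,1}^\Ga$ is given by Theorem \ref{one}, and
$$
(\CL^\all_{k,1})^\Ga\cong\CL_{k,1}^\Ga\oplus\infty\cdot L^2(\mu).
$$
\item For $n>1$ the spectrum of $T_n$ on $\CL^\Ga$ is purely absolutely continuous.
It is the interval of values of $t_n(x)=d(n)\prod_{p^m\|n}\ph_{p,m}(x_p)$ for $x_p\in[-2,2]$.
\item No $T_n$ is compact on $\CL$, and
$$
\|T_n\|=d(n)\,\Xi(n)=\sqrt n\prod_{p^m\|n}\Big(m+1-\frac{m-1}p\Big).
$$
\end{enumerate}
\end{theorem}
\prf
The $\Ga$-invariants of $L^2(\bar G)$ and of $L^2(\hat G)$ both equal $\ell^2(\Ga\bs G)$.
Each standard basis vector $e$ of this space has $\ip{T_ne,e}=0$ for $n>1$, so its joint spectral measure is $\mu$.
Hence $\ell^2(\Ga\bs G)$ contains $L^2(\mu)$ and embeds into $\infty\cdot L^2(\mu)$.
So $\infty\cdot\ell^2(\Ga\bs G)\cong\infty\cdot L^2(\mu)$.
The claims of (a) for $G$ now follow from Theorems \ref{regular}, \ref{one} and \ref{noncong}.
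The claim for $G_1$ follows from the case $q=2$, as the $G_1$-module $\CL$ does not depend on $q$.

In all cases $\CL^\Ga$ is a nonempty sum of modules $L^2(\nu)$, where the finite-dimensional marginals of $\nu$ are equivalent to Lebesgue measure on a cube.
The operator $T_n$ acts by the polynomial $t_n$, which is nonconstant for $n>1$.
This gives (b).
The maximum of $|t_n|$ is attained where all $x_p=2$.
A nonzero self-adjoint operator without eigenvectors is not compact, and $T_1$ is a projection of infinite rank.
This gives (c).
\qed

The upper bound does not depend on the last tensor factor.
The argument is that of \cite{CHH}.

\begin{proposition}
For every unitary representation $V$ of $\hat G$ one has $\|T_n\|\le d(n)\Xi(n)$ on $H^\all\otimes V$.
\end{proposition}
\prf
The invariant vectors of the form $v=\sum_{i=1}^s\al_i\otimes w_i$ with smooth $\al_i$ are dense in the $\Ga$-invariants.
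By (\ref{decay}) and the remark after Proposition \ref{compact}, they satisfy $|\ip{T_mv,v}|\le c_v\,d(m)\Xi(m)$ for all $m$.
Now $T_n^{2j}$ is a nonnegative combination of the $T_m$, and $T_m\mapsto d(m)\Xi(m)$ is a character of the Hecke algebra.
So $\ip{T_n^{2j}v,v}\le c_v(d(n)\Xi(n))^{2j}$ for all $j$, which bounds the support of the spectral measure of $v$.
\qed

{\bf Remark.}
The proposition applies to every Hecke module for $(G,\Ga)$ whose inner product is obtained by lowering the order of parabolic invariant forms.
For instance, Maa{\ss} cusp forms of order $q\ge1$ satisfy the Ramanujan bound unconditionally.

\subsection{Eisenstein series}\label{eis}
Let $k\ge4$, and replace exponential decay by boundedness in the definition of $S_{k,q}(\Sigma)$.
Lemma \ref{raise} remains valid for modular forms $f$, with $L(D)$ in place of $L$.
So, with the inner product of \cite[Theorem 2.1.1]{DD}, the completed limit over the congruence subgroups is
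$$
\CL_{k,q}\oplus(Y\otimes\CE_k),\qquad Y=H^{\otimes q}.
$$
Here $\CE_k$ is the completed space of Eisenstein series, and $\|f\|^2$ is the mean square of the constant terms $a_0(f|_k\ga)$ for $\ga\in\Ga$.

\begin{proposition}
For $k\ge4$ and $q\ge1$ the operator $T_p$ on $Y\otimes\CE_k$ is not normal, and its norm is $p^{k/2}+p^{1-k/2}$.
\end{proposition}
\prf
The constant terms identify $\CE_k$ with $L^2(\bar\Ga/\bar\Ga_\infty)$, where $\Ga_\infty$ is the stabilizer of $\infty$ and the bars denote closures in $\bar G$.
So $1\otimes a_0$ is a unitary map from $(Y\otimes\CE_k)^\Ga$ onto $Y^{\Ga_\infty}$, which is not zero.
On this space $\Theta y=y|g_p$ is an isometry with adjoint
$$
\Theta^*y=\frac1p\sum_{b\bmod p}y\,\Big|\begin{pmatrix}1&b\\0&p\end{pmatrix}.
$$
An upper triangular matrix with diagonal $(a,d)$ multiplies $a_0$ by $(a/d)^{k/2}$.
Hence $T_p$ corresponds to $p^{k/2}\Theta+p^{1-k/2}\Theta^*$.
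A vector in the range of all powers of $\Theta$ is fixed by all translations $z\mapsto z+p^{-m}$.
It is zero, because by (\ref{decay}) the matrix coefficients of $Y$ vanish at infinity.
By the Wold decomposition, $\Theta$ is a sum of unilateral shifts.
So $T_p$ is a sum of Toeplitz operators with symbol $p^{k/2}z+p^{1-k/2}\bar z$, and its norm is the maximum modulus of the symbol on $|z|=1$.
Finally, $T_p^*T_p-T_pT_p^*=(p^k-p^{2-k})(1-\Theta\Theta^*)\ne0$.
\qed

This norm exceeds $p+1$.
So the inner product of \cite[Theorem 2.1.1]{DD} is not $G$-invariant on Eisenstein series.
It is not $G_1$-invariant either, since $T_{p^2}=T_p^2-(p+1)$ on invariants has spectral radius greater than $d(p^2)$.
That theorem should therefore be read as a statement on cusp forms.

\end{document}
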